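\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exas}[thm]{Examples}
\numberwithin{equation}{section}

\newcommand{\cp}{\mathbb{CP}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\jj}{\mathbb{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Multivalued orthogonal complex structures\\ and real curves in the Klein quadric}
\author{Claude}
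\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed complex surface in the twistor space of a domain $\Omega\subset S^4$ is an orthogonal complex structure with a finite number $d$ of values. We classify these structures when the complement of $\Omega$ is an arbitrary closed set of Hausdorff dimension less than a constant $s_d>2+\frac1{d+1}$. An irreducible one is either an algebraic surface or half of the scroll swept out by a real curve of degree $2d$ in the Klein quadric. For single-valued structures this gives a Liouville theorem beyond dimension $5/2$.
\end{abstract}

\section{Introduction}

An orthogonal complex structure (OCS) on a domain $\Omega$ of $S^4=\hh\cup\{\infty\}$ is an integrable almost complex structure compatible with the metric and the orientation. Its graph is a complex surface in the total space of the twistor fibration $\pi\colon\cp^3\to S^4$. The antipodal map $j$ of the fibres exchanges the graphs of $J$ and $-J$.

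Most surfaces meet a fibre more than once, and one must cut $S^4$ in order to select a branch. We shall keep all the branches.

\begin{defin}
A \emph{$d$-valued OCS} on a domain $\Omega$ is an effective divisor $X$ in $\pi^{-1}(\Omega)$ that meets a general fibre in $d$ points, counted with multiplicity. It is \emph{irreducible} if it is reduced and irreducible as an analytic set. It \emph{extends} to a larger domain if it is the restriction of a divisor there.
\end{defin}

A divisor may contain some fibres. A conformally constant OCS, for instance, is undefined at one point, but it extends to $S^4$ as a plane.

The question is which closed sets $\Lambda$ can be the singular set of such a structure. The basic example on $\hh\setminus\rr$ is the structure $\jj$ that acts at $q$ as left multiplication by $\mathrm{Im}(q)/|\mathrm{Im}(q)|$. Extending a theorem of Wood \cite{Wo}, Salamon and Viaclovsky proved the following, where $\cH^s$ denotes Hausdorff measure.

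\begin{thm}[\cite{SV}]\label{SVthm}
Let $J$ be an OCS on $S^4\setminus\Lambda$, with $\Lambda$ closed. If $\cH^1(\Lambda)=0$, then $J$ is conformally constant. If $\Lambda$ is a round circle, then $J$ is conformally constant or conformally equivalent to $\pm\jj$.
\end{thm}

Gentili, Salamon and Stoppato \cite{GSS} showed that an injective slice regular function $f$ pushes $\jj$ forward to an OCS $\jj^f$. They encoded $f$ in a holomorphic curve, its \emph{twistor transform}, in the Klein quadric of lines in $\cp^3$. The function $q^2+qi$ maps $\rr$ to the parabola $\gamma=\{t^2+ti:t\in\rr\}$, and it induces two structures $\jj^+,\jj^-$ outside $\gamma$ and a solid paraboloid $\mathfrak G$.

\begin{thm}[{\cite[Theorem 7.5]{GSS}}]\label{GSSthm}
No OCS has $\hh\setminus\gamma$ as its maximal domain. An OCS on $\hh\setminus(\gamma\cup\mathfrak G)$ whose limit values at each point of $\mathfrak G$ are among those of $\pm\jj^+,\pm\jj^-$ is one of these four.
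\end{thm}

These proofs use the extension theorems of Shiffman and Bishop. They require either $\cH^1(\Lambda)=0$ or an algebraic surface, known in advance, that contains the boundary of the graph. Chirka's survey \cite{Ch} gives further removability results and studies the simplest multivalued structures. The twistor geometry of algebraic surfaces, and of scrolls in particular, is developed in \cite{AB1,AB2,AS}. We know of no published classification that allows arbitrary closed sets of dimension two. Here algebraicity will be a conclusion.

\begin{defin}
A \emph{real curve} is a compact connected Riemann surface $C$ with an antiholomorphic involution, whose fixed set $C_\rr$ is non-empty, together with a holomorphic map $v\mapsto\ell_v$ to the Klein quadric. We require this map to be birational onto its image and to intertwine the involution with $j$. The \emph{degree} of $C$ is that of the image in $\cp^5$.

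For $v\in C_\rr$ the line $\ell_v$ is a fibre of $\pi$, and the corresponding points form a compact set $\gamma_C\subset S^4$. The curve is \emph{dividing} if $C\setminus C_\rr$ is disconnected. There are then two components $C^\pm$, and we put
\[
X_C^\pm=\bigcup_{v\in C^\pm}\ell_v\ \setminus\ \pi^{-1}(\gamma_C).
\]
\end{defin}

\begin{thm}\label{main}
For each $d\ge1$ there is a number $s_d$, with $2+\frac1{d+1}<s_d<3$, that has the following property. Let $\Lambda\subset S^4$ be closed, with $\cH^{s_d}(\Lambda)=0$, and let $X$ be an irreducible $d$-valued OCS on $S^4\setminus\Lambda$. Then either
\begin{enumerate}
\item $X$ extends to an algebraic surface of degree $d$; or
\item there is a dividing curve $C$ of degree $2d$ such that $\gamma_C\subset\Lambda$ and $X$ is the restriction of $X_C^+$ or $X_C^-$.
\end{enumerate}
\end{thm}

Every dividing curve occurs (Proposition~\ref{scroll}). Closed sets of dimension at most $2$ satisfy the hypothesis for all $d$, so among them we obtain a complete list of singular sets (Corollary~\ref{maximal}). For $d=1$ the parabola in Theorem~\ref{GSSthm} can be replaced by any closed subset of $S^4$ of dimension less than $s_1$, other than a point or a round circle, and $s_1>5/2$.

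In section~\ref{equation} we describe $X+jX$ by a map $\psi$ into a sphere, which solves a twistor equation coupled to a real $1$-form. The use of this real divisor goes back to Pontecorvo's work on compact Hermitian surfaces \cite{Po}.

Section~\ref{estimate} proves an $L^p$ estimate for that equation with $p<2$. An inequality of Burkholder type gives the range $p>2-\frac1{d+1}$. The main analytic point is that the inequality is never close to an equality for our equation, so that the range extends past its endpoint.

In section~\ref{removing} we use the estimate as Iwaniec and Martin \cite{IM} did for quasiregular maps. The outcome is a local reflection principle: $X+jX$ extends across $\Lambda$, and the singularities of $X$ lie on real analytic curves, along which they are induced by slice regular functions. Section~\ref{scrolls} deduces Theorem~\ref{main}, and section~\ref{parabola} returns to the parabola.

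\section{The twistor equation of a divisor}\label{equation}

We use the coordinates of \cite{GSS}. The fibre over $x=z_1+z_2j\in\hh$ is given by
\[
Z_2=z_1Z_0-\bar z_2Z_1,\qquad Z_3=z_2Z_0+\bar z_1Z_1,
\]
so that $\pi^{-1}(\hh)=\hh\times\cp^1$, and $j$ acts by $(Z_0,Z_1)\mapsto(-\bar Z_1,\bar Z_0)$.

Let $V_k$ be the space of binary forms of degree $k$ in $Z_0,Z_1$. A section of $\cO(k)$ that is holomorphic on the fibres is a $V_k$-valued function of $x$. It is holomorphic if and only if it is annihilated by the commuting operators
\[
L_1=Z_0\,\partial_{\bar z_1}-Z_1\,\partial_{z_2},\qquad
L_2=Z_0\,\partial_{\bar z_2}+Z_1\,\partial_{z_1}.
\]
A $2$-form is anti-self-dual if and only if it vanishes on $(L_1,L_2)$.

For a multivalued OCS $X$, let $\Theta(X)$ be the set of points whose fibres lie in $X$.

\begin{lem}\label{small}
Let $X$ be a multivalued OCS on $U$, and let $\Lambda\subset U$ be relatively closed with $\cH^3(\Lambda)=0$. Then $\Theta=\Theta(X)$ is real analytic, of dimension at most $1$. The set $X\setminus\pi^{-1}(\Theta\cup\Lambda)$ is dense in $X$, and removing $\pi^{-1}(\Lambda)$ does not disconnect any connected open subset of $X_{\rm reg}\setminus\pi^{-1}(\Theta)$.
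\end{lem}

\begin{proof}
A fibre lies in $X$ when a local equation of $X$ vanishes identically on it, which is a real analytic condition. If $\Theta$ contained a surface $\Sigma$, then the real $4$-manifold $\pi^{-1}(\Sigma)\subset X$ would be complex. A tangent plane of $\Sigma$ would then be invariant under all the complex structures in the fibre, which is impossible.

The set $X\setminus\pi^{-1}(\Theta)$ is a countable union of analytic submanifolds on each of which $\pi$ has constant rank. As its fibres are finite, $\pi$ is an immersion on each of them. Hence $\pi^{-1}(\Lambda)$ meets this set in an $\cH^3$-null set. A closed $\cH^3$-null subset of a connected $4$-manifold has connected dense complement. Finally, $\pi^{-1}(\Theta)$ has dimension at most $3$, so it is nowhere dense in $X$.
\end{proof}

In particular, an extension across such a set $\Lambda$ is unique if it exists.

Fix $d$. Give $V_k$ the Hermitian norm for which the monomials are orthogonal and $|Z_0^aZ_1^b|^2=a!\,b!$, and write $\la\cdot,\cdot\ra$ for the real part of the inner product. Put $v^\dagger(Z)=\overline{v(jZ)}$, and let
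\[
V=\{v\in V_{2d}:v^\dagger=v\}.
\]

\begin{prop}\label{psi}
Let $X$ be a $d$-valued OCS on $\Omega\subset\hh$ with $\Theta(X)=\varnothing$. There are a smooth map $\psi\colon\Omega\to V$ with $|\psi|=1$ and a smooth real $1$-form $\alpha$ such that $\psi$ defines $X+jX$ on every fibre and
\begin{equation}\label{tw}
L_k\psi+\alpha(L_k)\,\psi=0,\qquad k=1,2.
\end{equation}
\end{prop}

\begin{proof}
For $c=[c_0,c_1]$ with $|c_0|^2+|c_1|^2=1$, put
\[
\omega_c=i(c_0Z_1-c_1Z_0)(\bar c_0Z_0+\bar c_1Z_1).
\]
This quadratic is fixed by $\dagger$ and vanishes at $c$ and $jc$. Let $\psi(x)$ be the product of the $\omega_c$ over the $d$ points $c$ of $X$ above $x$, divided by its norm. Then $\psi$ is continuous.

The rest is the Ward correspondence; see \cite{AHS,Hi}. The bundle $\cO(X+jX)\otimes\cO(-2d)$ is trivial on each fibre. Over a small ball it therefore has a smooth frame $e$ that is holomorphic on the fibres. Then $L_ke=a_ke$, where $a_1,a_2$ are linear forms in $Z_0,Z_1$, and any such pair equals $(\alpha(L_1),\alpha(L_2))$ for a unique complex $1$-form $\alpha$. Write the canonical section of $\cO(X+jX)$ as $\psi_0e$. Then $\psi_0$ is smooth, nowhere zero, and solves \eqref{tw}.

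At each point $\psi_0$ is a complex multiple of $\psi$. Locally, $\psi$ is thus obtained by normalizing $b\psi_0+(b\psi_0)^\dagger$ for a suitable constant $b$. So $\psi$ is smooth, and it solves \eqref{tw} for another uniquely determined $\alpha$. Since $(L_1\psi)^\dagger=-L_2\psi^\dagger$ and $(L_2\psi)^\dagger=L_1\psi^\dagger$, the equation also holds with $\bar\alpha$ in place of $\alpha$. Hence $\alpha$ is real.
\end{proof}

We now express \eqref{tw} as a constraint on $\nabla\psi$. For $M\in\rr^4\otimes V$, write $M_1,M_{\bar1},M_2,M_{\bar2}$ for its values on $\partial_{z_1},\partial_{\bar z_1},\partial_{z_2},\partial_{\bar z_2}$, and define
\begin{align*}
PM&=\sqrt{\tfrac2{d+1}}\,\big(Z_0M_{\bar1}-Z_1M_2,\ \ Z_0M_{\bar2}+Z_1M_1\big)\in V_{2d+1}^2,\\
DM&=\sqrt{\tfrac2{d}}\,\big(\partial_{Z_1}M_{\bar1}+\partial_{Z_0}M_2,\ \ \partial_{Z_1}M_{\bar2}-\partial_{Z_0}M_1\big)\in V_{2d-1}^2.
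\end{align*}
Multiplication by $Z_k$ is adjoint to $\partial_{Z_k}$. It follows that, for $v,w\in V_{2d}$,
\begin{gather*}
|Z_0v+Z_1w|^2+|\partial_{Z_1}v-\partial_{Z_0}w|^2=(2d+1)(|v|^2+|w|^2),\\
|Z_0v|^2+|Z_1v|^2=(2d+2)|v|^2.
\end{gather*}
The first identity gives
\begin{equation}\label{norms}
(d+1)|PM|^2+d\,|DM|^2=(2d+1)|M|^2.
\end{equation}
For real $\alpha$, the linear forms $\alpha(L_1),\alpha(L_2)$ are orthogonal and have norm $|\alpha|/2$. So the second identity and \eqref{norms} give
\begin{equation}\label{rankone}
|P(\alpha\otimes v)|=|D(\alpha\otimes v)|=|\alpha|\,|v|.
\end{equation}

Let $K$ be the set of all $M$ for which there are $\alpha\in\rr^4$ and a unit vector $v\in V$ with
\begin{equation}\label{cone}
P(M+\alpha\otimes v)=0,\qquad \la M,\alpha\otimes v\ra=0.
\end{equation}
It is invariant under real scalars, and it is closed because $|\alpha|=|PM|$. The map $\psi$ of Proposition~\ref{psi} has constant norm, so $\nabla\psi\in K$ everywhere. Put
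\[
\kappa=\frac{d+1}d.
\]

\begin{lem}\label{algebra}
We have $|DM|\ge\kappa|PM|$ on $K$. Moreover, there are a constant $c_0$ and a smooth map $\Xi$ from the unit sphere of $V_{2d+1}^2$ to $V_{2d-1}^2$ such that
\begin{equation}\label{Xi}
|PM|\le\la DM,\Xi(n)\ra+c_0\Big(\dist(M,K)+\big||DM|-\kappa|PM|\big|+|PM|-\la PM,n\ra\Big)
\end{equation}
for all $M\in\rr^4\otimes V$ and all unit vectors $n$.
\end{lem}

\begin{proof}
Polarize \eqref{norms} and use \eqref{rankone} and \eqref{cone}. For $M\in K$ this yields
\begin{equation}\label{CS}
\la DM,D(\alpha\otimes v)\ra=\kappa|\alpha|^2,
\end{equation}
and the first claim follows from the Cauchy--Schwarz inequality.

If $\rho=\alpha\otimes v\ne0$, then $v$ is the greatest common divisor of the two components of $P\rho$. Hence $P$ is injective on the compact set of unit tensors $\rho$ of rank one, and $-P\rho\mapsto D\rho$ is a well-defined continuous map on a compact subset of the unit sphere. Choose a smooth $\Xi$ that differs from this map by less than $1-1/\kappa$ on that subset.

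Suppose that $|M|=1$ and that the bracket in \eqref{Xi} vanishes. Then $M\in K$, $|DM|=\kappa|PM|\ne0$, and $n=-P\rho$ with $\rho=\alpha\otimes v/|\alpha|$. Equality holds in the Cauchy--Schwarz inequality for \eqref{CS}, so $DM=\kappa|PM|\,D\rho$. Therefore $\la DM,\Xi(n)\ra>|PM|$. As the bracket is continuous and non-negative, \eqref{Xi} follows by compactness and homogeneity.
\end{proof}

\section{An estimate below the Burkholder exponent}\label{estimate}

Put $p_0=1+1/\kappa=2-\frac1{d+1}$. This section is devoted to the following result.

\begin{thm}\label{coercive}
There are $p_d\in[\frac75,p_0)$ and a constant $c_1$, depending only on $d$, such that
\[
\|\nabla\Psi\|_p\le c_1\|\dist(\nabla\Psi,K)\|_p
\]
for all $p\in[p_d,2)$ and all compactly supported $\Psi\in W^{1,p}(\rr^4,V)$.
\end{thm}

By density we may take $\Psi$ smooth. Write $\cP=P\nabla$ and $\cD=D\nabla$, and set
\[
\xi=\cP\Psi,\quad \eta=\cD\Psi,\quad a=|\xi|,\quad b=|\eta|,\quad t=a+b,\quad e=\dist(\nabla\Psi,K).
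\]
By \eqref{norms}, $t$ is comparable to $|\nabla\Psi|$. By \eqref{rankone}, $\cP^*\cP=\cD^*\cD=-\Delta$. Thus the Fourier multiplier
\[
T=\cD\cP^*(-\Delta)^{-1}
\]
is a contraction on $L^2$, and $T\xi=\eta$.

We truncate $\xi$ by solving an obstacle problem. This is a vector-valued form of partial balayage \cite{GS}, a device that has also been used for weak-type bounds on singular integrals \cite{OSS}.

\begin{lem}\label{obstacle}
For each $\lambda>0$ there is a $V_{2d+1}^2$-valued map $u\in C^1\cap W^{2,2}$, tending to zero at infinity, with the following properties. Put $E=\{u\ne0\}$, and on $E$ put
\[
n=u/|u|,\qquad \nu=|u|\,|\nabla n|^2.
\]
Then $g=\xi/\lambda+\Delta u$ satisfies $|g|\le1$ almost everywhere and $g=n$ on $E$, and
\begin{equation}\label{kato}
|E|+\int_E\nu\ \le\ \int_E\frac{\la\xi,n\ra}\lambda.
\end{equation}
\end{lem}

\begin{proof}
Minimize
\[
\int\Big(\tfrac12|\nabla u|^2+|u|-\la\xi/\lambda,u\ra\Big)
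\]
over $W^{1,2}\cap L^1$. The functional is strictly convex, and it is coercive by the Sobolev inequality, so it has a unique minimizer. Comparing $u$ with $u+\tau\phi$ and letting $\tau\to0$ shows that the linear functional
\[
\phi\mapsto\int\big(\la\xi/\lambda,\phi\ra-\la\nabla u,\nabla\phi\ra\big)
\]
is bounded by $\|\phi\|_1$. It therefore equals $\int\la g,\phi\ra$ for some $g$ with $|g|\le1$. Comparing $u$ with its positive multiples gives $\int\la g,u\ra=\int|u|$, so $g=n$ on $E$.

Since $\Delta u$ is bounded and $u$ is integrable, $u$ is $C^1$ and tends to zero. Taking $\phi=u/\sqrt{|u|^2+\delta^2}$ and letting $\delta\to0$ proves \eqref{kato}. In particular $E$ has finite measure. The first and second derivatives of $u$ vanish almost everywhere outside $E$, so $\Delta u\in L^2$ and $u\in W^{2,2}$.
\end{proof}

Put $z=Tg$. Then
\begin{equation}\label{z}
\eta/\lambda=z+\cD\cP^*u.
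\end{equation}
The minimizer depends continuously on $\lambda$, and we regard $u,n,\nu,z$ as measurable functions of $(x,\lambda)$. Let $\mu$ be the restriction of the measure $\lambda^{p-1}\dd x\,\dd\lambda$ to the set where $u\ne0$.

By \eqref{kato}, $|E|\le2\int_{a>\lambda/2}a/\lambda$. Also $\{a>\lambda\}\subset E$ up to a null set, because $g=\xi/\lambda$ outside $E$. Integrating in $\lambda$ gives
\begin{equation}\label{mass}
\int\dd\mu\le\frac{2^p}{p-1}\int a^p,\qquad \int\frac a\lambda\,\dd\mu\ge\frac1p\int a^p.
\end{equation}

\begin{prop}\label{burk}
For $1<p<2$,
\begin{equation}\label{remainder}
0\le\int\Big(|z|^2+2\Big(\frac a\lambda-1\Big)\Big)\dd\mu
\le\frac2{p(p-1)(2-p)}\int\big(a-(p-1)b\big)\,t^{p-1}.
\end{equation}
\end{prop}

\begin{proof}
The first inequality follows from \eqref{kato}. Outside $E$ we have $g=\xi/\lambda$ and $z=\eta/\lambda$. So $\|z\|_2\le\|g\|_2$ says that
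\[
\int_{E^c}(a^2-b^2)\ge\lambda^2\int_E(|z|^2-1).
\]
Let $B_\lambda=a^2-b^2$ where $t\le\lambda$, and $B_\lambda=2\lambda a-\lambda^2$ where $t>\lambda$. The second expression minus the first is $b^2-(\lambda-a)^2$. Hence $B_\lambda\ge2\lambda a-\lambda^2$ everywhere, and $B_\lambda\ge a^2-b^2$ where $a\le\lambda$, in particular outside $E$. It follows that
\[
\int B_\lambda\ge\lambda^2\int_E\Big(|z|^2+2\Big(\frac a\lambda-1\Big)\Big).
\]
Multiply by $\lambda^{p-3}$ and integrate, using
\[
\int_0^\infty B_\lambda\lambda^{p-3}\dd\lambda
=\frac{2a\,t^{p-1}}{p-1}-\frac{t^p}p+\frac{(a-b)t^{p-1}}{2-p}
=\frac{2\big(a-(p-1)b\big)t^{p-1}}{p(p-1)(2-p)}.\qedhere
\]
\end{proof}

The integrand on the right of \eqref{remainder} is Burkholder's function \cite{Bu}, and its representation by the $B_\lambda$ is taken from \cite{BM}. The positivity of its integral is the analogue for $T$ of the inequality behind Iwaniec's conjecture on the Beurling--Ahlfors transform, settled in \cite{Ag}. We claim no novelty for that positivity. Our concern is the middle term, which we now show cannot be small.

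\begin{proof}[Proof of Theorem~\ref{coercive}]
The letter $c$ will denote positive constants that depend only on $d$. By Lemma~\ref{algebra},
\begin{equation}\label{ab}
\kappa a-b\le ce.
\end{equation}
We claim that, for $\vep>0$ small enough, it is impossible to have
\begin{equation}\label{absurd}
|p-p_0|\le\vep,\qquad \|t\|_p=1,\qquad\|e\|_p\le\vep.
\end{equation}
The claim proves the theorem for $|p-p_0|\le\vep$. For $p_0+\vep\le p<2$, \eqref{ab} gives $a-(p-1)b\le ce-\vep b$ and $t\le c(b+e)$. Then \eqref{remainder} yields $\vep\int t^p\le c\int et^{p-1}$, and H\"older's inequality finishes the proof with $p_d=p_0-\vep$.

Assume \eqref{absurd}, and write $o(1)$ for quantities that tend to zero with $\vep$, uniformly in $\Psi$.

\smallskip
\emph{Step 1: consequences of near equality.}
By \eqref{remainder}, $\int(\kappa a-b)t^{p-1}\ge-c\vep$. By \eqref{ab}, the positive part of this integrand has integral at most $c\vep$. Thus
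\begin{equation}\label{nearly}
\int|b-\kappa a|\,t^{p-1}=o(1),
\end{equation}
and the right-hand side of \eqref{remainder} is $o(1)$. In view of \eqref{kato}, each of the non-negative quantities
\begin{equation}\label{four}
\int|z|^2\dd\mu,\qquad\int\frac{a-\la\xi,n\ra}\lambda\,\dd\mu,\qquad
\int\Big(\frac{\la\xi,n\ra}\lambda-1\Big)\dd\mu,\qquad\int\nu\,\dd\mu
\end{equation}
is $o(1)$. By \eqref{nearly}, $(1+\kappa)\|a\|_p\ge1-o(1)$. So \eqref{mass} shows that $\mu$ has total mass at most $c$, and that
\begin{equation}\label{lower}
\int\frac a\lambda\,\dd\mu\ge c_2
\end{equation}
for a constant $c_2>0$ depending only on $d$.

Splitting the range of $\lambda$ at $\lambda=t$, and using $p\ge\frac75>\frac43$, we find that $\int(t/\lambda)^{4/3}\dd\mu\le c$. Now $|\Delta u|\le1+a/\lambda$ on $E$, and $\Delta u=0$ elsewhere. The Calder\'on--Zygmund inequality, applied for each $\lambda$, therefore gives
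\begin{equation}\label{UI}
\int\Big(1+\frac t\lambda+|\nabla^2u|\Big)^{4/3}\dd\mu\le c.
\end{equation}

The function $w=e+|b-\kappa a|$ satisfies $w\le ct$ and $\int wt^{p-1}=o(1)$. Splitting at $\lambda=Rt$ gives
\[
\int\frac w\lambda\,\dd\mu\le R^{p-1}o(1)+\frac cR
\]
for every $R>1$, so this integral is $o(1)$. We can now integrate \eqref{Xi}, with $M=\nabla\Psi/\lambda$, against any function $0\le\chi\le1$. With \eqref{z} and \eqref{four}, the result is
\begin{equation}\label{key}
\int\frac a\lambda\,\chi\,\dd\mu\le\int\la\cD\cP^*u,\Xi(n)\ra\,\chi\,\dd\mu+o(1).
\end{equation}

\smallskip
\emph{Step 2: two integrations by parts.}
On $E$ put $\zeta=|\nabla u|^2/|u|$. Then $\big|\nabla|u|\big|^2/|u|=\zeta-\nu$, and differentiating $\zeta$ gives
\begin{equation}\label{zeta}
\la\nabla|u|,\nabla\zeta\ra\le\zeta\big(2|\nabla^2u|+\nu-\zeta\big),\qquad
|\nabla u|\,|\nabla\zeta|\le\zeta\big(2|\nabla^2u|+\zeta\big).
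\end{equation}
Take $\chi=\chi(\zeta)$, where $\chi\colon[0,\infty)\to[0,1]$ is smooth, non-increasing and compactly supported. Put
\[
\theta=\sup|\zeta\chi'(\zeta)|,\qquad I=\int|\chi'(\zeta)|\,\zeta^2\,\dd\mu.
\]

We may integrate by parts in $E$ against $n\chi$ or $\Xi(n)\chi$ without boundary terms. To see this, insert a cutoff $\vartheta(|u|/\delta)$, where $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[2,\infty)$. The test function then has compact support in $E$. The extra term is at most $c\int_{\delta<|u|<2\delta}\zeta\chi$, which tends to zero because $\zeta\chi$ is bounded and $|E|<\infty$.

First test $-\Delta u=\xi/\lambda-n$ against $n\chi$. This gives
\[
\int_E\Big(\frac{\la\xi,n\ra}\lambda-1\Big)\chi
=\int_E\big(\nu\chi+\chi'\,\la\nabla|u|,\nabla\zeta\ra\big).
\]
Since $\chi'\le0$, it follows from \eqref{zeta}, \eqref{four} and \eqref{UI} that
\begin{equation}\label{first}
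I\le\int\Big(\frac{\la\xi,n\ra}\lambda-1\Big)\chi\,\dd\mu+c\theta.
\end{equation}

Next, $\cD\cP^*$ is a homogeneous second-order operator with constant coefficients. Move one derivative onto $\Xi(n)\chi$ and use $|\nabla u|\,|\nabla n|=\sqrt{\zeta\nu}$. With \eqref{zeta} and \eqref{UI} we obtain
\begin{equation}\label{second}
\Big|\int\la\cD\cP^*u,\Xi(n)\ra\,\chi\,\dd\mu\Big|
\le c\int\chi\sqrt{\zeta\nu}\,\dd\mu+c\theta+cI.
\end{equation}

\smallskip
\emph{Step 3: the choice of cutoff.}
Let $H>2$. Choose first a cutoff with $\chi'\le-1/(2H)$ on $[H,2H]$ and $\theta\le3$. Then \eqref{first} and \eqref{UI} give $\mu\{H\le\zeta\le2H\}\le c/H$. Summing over dyadic ranges, $\mu\{\zeta\ge H\}\le c/H$. By \eqref{UI} and H\"older's inequality,
\begin{equation}\label{tail}
\int_{\zeta\ge H}\Big(1+\frac a\lambda\Big)\dd\mu\le cH^{-1/4}.
\end{equation}

Now choose a cutoff equal to $1$ on $[0,H]$ and to $0$ on $[H^2,\infty)$, with $\theta\le2/\log H$. From \eqref{first}, \eqref{four} and \eqref{tail},
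\[
I\le o(1)+cH^{-1/4}+c/\log H.
\]
Also $\int\chi\sqrt{\zeta\nu}\,\dd\mu\le H\,o(1)$. Combining \eqref{lower}, \eqref{tail}, \eqref{key} and \eqref{second}, we arrive at
\[
c_2\le cH^{-1/4}+c/\log H+H\,o(1).
\]
This is false if we take $H$ large and then $\vep$ small. The claim is proved.
\end{proof}

\section{Removing a closed set}\label{removing}

We define
\[
s_d=4-p_d,
\]
so that $2+\frac1{d+1}<s_d<3$.

\begin{thm}\label{local}
Let $U\subset S^4$ be a domain, and let $\Lambda\subset U$ be relatively closed with $\cH^{s_d}(\Lambda)=0$. If $X$ is a $d$-valued OCS on $U\setminus\Lambda$, then $X+jX$ extends to a $2d$-valued OCS $Y$ on $U$. Moreover, $X$ extends over every point outside the real analytic set $\Theta(Y)$, which has dimension at most $1$.
\end{thm}

\begin{proof}
By Lemma~\ref{small}, the irreducible components of $Y$ over $U\setminus\Theta(Y)$ stay irreducible when $\Lambda$ is removed. So the second assertion follows from the first.

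Since extensions are unique, we may assume that $U$ is a ball in $\hh$, and we may add $\Theta(X)$ to $\Lambda$. Let $\psi$ and $\alpha$ be given by Proposition~\ref{psi}.

\smallskip
\emph{Step 1: $\psi\in W^{1,2}_{\rm loc}(U)$.}
For a cutoff function $\phi$ and a constant $v\in V$, the gradient of $\phi(\psi-v)$ is within $|\psi-v|\,|\nabla\phi|$ of $\phi\nabla\psi\in K$. Theorem~\ref{coercive} gives
\begin{equation}\label{cacc}
\|\phi\nabla\psi\|_p\le(c_1+1)\big\|\,|\psi-v|\,\nabla\phi\big\|_p,\qquad p_d\le p<2,
\end{equation}
whenever $\phi(\psi-v)$ is in $W^{1,p}$ and has compact support.

Take $p=p_d$ and $\phi\in C_c^\infty(U)$. Cover $\Lambda\cap\operatorname{supp}\phi$ by finitely many balls whose radii have $\sum r_i^{4-p}$ arbitrarily small. Such covers give Lipschitz functions $0\le\chi_k\le1$, equal to $1$ near this set, with $\chi_k\to0$ in $W^{1,p}$. Apply \eqref{cacc} to $\phi(1-\chi_k)$ with $v=0$. The maps $\phi(1-\chi_k)\psi$ are then bounded in $W^{1,p}$, and so $\psi\in W^{1,p_d}_{\rm loc}(U)$.

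Now suppose that $\psi\in W^{1,p}_{\rm loc}(U)$ for some $p\in[p_d,2)$. Then \eqref{cacc} and the Sobolev--Poincar\'e inequality give
\[
\Big(\frac1{|B|}\int_B|\nabla\psi|^p\Big)^{1/p}
\le c\,\Big(\frac1{|2B|}\int_{2B}|\nabla\psi|^{4/3}\Big)^{3/4}
\]
for all balls with $2B\Subset U$, where $c$ is independent of $p$. Gehring's lemma \cite[Chapter~V]{Gi} states that such a reverse H\"older inequality implies $\nabla\psi\in L^{p+\delta}_{\rm loc}$, with $\delta>0$ uniform for $p\in[\frac75,2]$. After finitely many applications, $\psi\in W^{1,2}_{\rm loc}(U)$. Since $|\alpha|=|\cP\psi|$, we also have $\alpha\in L^2_{\rm loc}(U)$.

\smallskip
\emph{Step 2: the distribution $\dd\alpha$ is anti-self-dual on $U$.}
Put $a_k=\alpha(L_k)$ and
\[
\beta=\dd\alpha(L_1,L_2)=L_1a_2-L_2a_1\in W^{-1,2}_{\rm loc}(U,V_2).
\]
Let $m\colon V_2\to V_{2d+2}$ denote multiplication by $\psi(x)$. For any compactly supported $\Phi\in W^{1,2}\cap L^\infty(U,V_{2d+2})$, the product rule gives
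\[
\la\beta,m^*\Phi\ra=\big\la L_1(a_2\psi)-L_2(a_1\psi),\Phi\big\ra
-\int\la a_2L_1\psi-a_1L_2\psi,\Phi\ra.
\]
Both terms vanish by \eqref{tw}: the first because $L_1$ and $L_2$ commute, and the second because $a_1a_2=a_2a_1$.

The map $m$ is injective and depends smoothly on the unit vector $\psi$. Given $\phi\in C_c^\infty(U,V_2)$, we may therefore take $\Phi=m(m^*m)^{-1}\phi$. This shows that $\beta=0$.

\smallskip
\emph{Step 3: extension of the divisor.}
Being closed and anti-self-dual, $\dd\alpha$ is harmonic and hence smooth. Write $\alpha=\alpha_0+\dd h$, where $\alpha_0$ is a smooth real $1$-form on $U$ and $h$ is a real function, smooth outside $\Lambda$. Then $\tilde\psi=e^h\psi$ solves
\begin{equation}\label{smoothtw}
\cP\tilde\psi+P(\alpha_0\otimes\tilde\psi)=0
\end{equation}
on $U\setminus\Lambda$.

We show that $\tilde\psi$ is bounded near $\Lambda$. A solution of $\cP\Psi=0$ on $\hh$ is a holomorphic section of $\cO(2d)$ outside a line. It is therefore a form of degree $2d$ in $Z_0,\dots,Z_3$, and has degree at most $2d$ in $x$. In particular, no non-zero homogeneous polynomial of degree $2d+1$ is a solution. This says that the linear map $\nabla^{2d+1}\Psi\mapsto\nabla^{2d}\cP\Psi$ is injective. Differentiating \eqref{smoothtw}, we get
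\[
|\nabla^{2d+1}\tilde\psi|\le c\sum_{k\le2d}|\nabla^k\tilde\psi|
\]
on $B\setminus\Lambda$, for any ball $B\Subset U$, with $c$ depending on $B$ and $\alpha_0$. Since $\cH^3(\Lambda)=0$, almost every ray from a fixed point of $B\setminus\Lambda$ misses $\Lambda$. Gronwall's inequality along these rays bounds $\tilde\psi$ on $B\setminus\Lambda$.

The cutoffs $\chi_k$ now show that \eqref{smoothtw} holds weakly on $U$. Since $\cP^*\cP=-\Delta$, the map $\tilde\psi$ is smooth on $U$. The operator $\bar\partial+(\pi^*\alpha_0)^{0,1}$ on $\cO(2d)$ is integrable, because $\dd\alpha_0$ is anti-self-dual, and $\tilde\psi$ is a holomorphic section for it. Its zero divisor is the required $Y$.
\end{proof}

The singularities that remain along an arc come from the construction of \cite{GSS}.

\begin{cor}\label{regular}
In Theorem~\ref{local}, suppose that $\Theta(Y)$ is a non-singular analytic arc near $x_0\in\hh$. Then, near $x_0$, $X$ is the sum of a divisor that extends over $x_0$ and a non-negative multiple of the graph of $\jj^f$ or $-\jj^f$. Here $f$ is an injective slice regular function that parametrizes the arc.
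\end{cor}

\begin{proof}
Parametrize the arc by $\sum t^ka_k$, with $a_0=x_0$ and $a_1\ne0$, and put $f(q)=\sum q^ka_k$. This is a diffeomorphism from a small ball $B$ about $0$ onto a neighbourhood $U'$ of $x_0$.

Its twistor lift \cite[section 5]{GSS} maps the part of the quadric $Z_0Z_3=Z_1Z_2$ over $B$ properly and holomorphically to $\pi^{-1}(U')$. The image is an analytic surface $S$ that contains the fibres over the arc. Off the arc, $S$ has two irreducible components, the graphs of $\pm\jj^f$.

Any other irreducible component of $Y$ over $U'$ meets those fibres only inside its intersection with $S$. It therefore stays irreducible when they are removed. So $X$ is a sum of such components and of multiples of the two graphs. The sum of the two graphs extends as $S$, and the result follows.
\end{proof}

\section{Dividing curves and their scrolls}\label{scrolls}

We shall use the following classical facts. The lines on an irreducible surface in $\cp^3$, other than a plane, form an algebraic set of dimension at most one. Unless the surface is a smooth quadric, at most one of these lines passes through a general point.

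For a real curve $C$, let $R=\{(v,y):y\in\ell_v\}$ be the associated $\cp^1$-bundle over $C$, and let $S_C$ be its image in $\cp^3$. Scrolls containing infinitely many twistor fibres are studied in \cite{AB2,AS}.

\begin{prop}\label{scroll}
The surface $S_C$ has the same degree as $C$. The map $R\to S_C$ is an isomorphism over a non-empty Zariski open set $S^0$ of smooth points, which can be chosen so that $S^0\cap\pi^{-1}(\Theta(S_C))$ is the part of $S^0$ over $C_\rr$.

If $C$ is dividing, then $X_C^+$ and $X_C^-$ are irreducible OCS's on $S^4\setminus\gamma_C$ with $\frac12\deg C$ values. They are exchanged by $j$, and they extend over no point of $\gamma_C$.
\end{prop}

\begin{proof}
Since $S_C$ contains disjoint lines, it is not a plane. If it is a smooth quadric, then $C$ is one of its rulings. So in all cases $R\to S_C$ is birational. Both degrees are then equal to the number of lines $\ell_v$ that meet a general line.

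The second ruling of a quadric contains no fibre of $\pi$, because distinct fibres are disjoint. Hence all but finitely many of the fibres in $S_C$ are smooth points of the image of $C$, and these are lines $\ell_v$ with $v\in C_\rr$. It suffices to choose $S^0$ disjoint from the exceptional fibres.

Let $C$ be dividing. The part of $R$ that lies over $S^4\setminus\gamma_C$ is the disjoint union of two open sets, lying over $C^+$ and $C^-$. Each maps properly to $\pi^{-1}(S^4\setminus\gamma_C)$, so the images $X_C^\pm$ are analytic. They are irreducible, because the parts of $S^0$ over $C^\pm$ are connected and dense in them. They are exchanged by $j$, so each has half the degree of $S_C$.

For general $v\in C_\rr$ the line $\ell_v$ meets $S^0$. Near a point of intersection, $X_C^+$ fills exactly one side of a real hypersurface in the smooth surface $S^0$. It cannot be the restriction of an analytic set there.
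\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{local} and Chow's theorem, $X+jX$ extends to an algebraic divisor $Y$ of degree $2d$. Let $S$ be the irreducible component of $Y$ that contains $X$. The restriction of $S$ over $S^4\setminus\Lambda$ is a reduced divisor contained in $X+jX$. If it equals $X$, we are in case 1.

Otherwise $jX\ne X$ and $S=Y$, and $S_{\rm reg}\setminus\pi^{-1}(\Lambda)$ is disconnected. By Lemma~\ref{small}, $S_{\rm reg}\setminus\pi^{-1}(\Theta(S))$ is disconnected too. Finitely many lines cannot disconnect $S_{\rm reg}$, so $S$ contains infinitely many fibres.

The Zariski closure of these fibres in the Klein quadric has a one-dimensional component with infinitely many points fixed by $j$. This component is invariant under $j$, and its normalization is a real curve $C$ with $S_C=S$. By Proposition~\ref{scroll}, $C$ has degree $2d$.

By the same proposition and Lemma~\ref{small}, the connected components of the set $S^0\setminus\pi^{-1}(\Theta(S)\cup\Lambda)$ correspond to those of $C\setminus C_\rr$. Each lies in just one of $X$ and $jX$, and their union is dense in $S$. Hence $C$ is dividing, and $X$ agrees with $X_C^+$ or $X_C^-$ over $S^4\setminus(\Lambda\cup\gamma_C)$. Since these structures extend over no point of $\gamma_C$, we have $\gamma_C\subset\Lambda$.
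\end{proof}

A real curve is determined by the Zariski closure of $\gamma_C$. So Theorem~\ref{main} and Proposition~\ref{scroll} give the following list of maximal domains.

\begin{cor}\label{maximal}
Let $\Lambda\subset S^4$ be a non-empty closed set of Hausdorff dimension at most $2$. Its complement carries an irreducible multivalued OCS that extends over no point of $\Lambda$ if and only if $\Lambda=\gamma_C$ for a dividing curve $C$. In that case there are exactly two such structures, and each has $\frac12\deg C$ values.
\end{cor}

For single-valued structures we obtain a Liouville theorem.

\begin{cor}\label{liouville}
There is a number $s_1>5/2$ with the following property. An OCS of class $C^1$ on the complement of a closed set $\Lambda\subset S^4$ with $\cH^{s_1}(\Lambda)=0$ is conformally constant or is the restriction of a conformal image of $\pm\jj$. Its maximal domain is the complement of a point or of a round circle.
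\end{cor}

\begin{proof}
The graph is an irreducible $1$-valued OCS. In case 1 of Theorem~\ref{main} it lies in a plane. In case 2 it lies in an irreducible $j$-invariant quadric, which is smooth because it contains disjoint lines. By \cite{SV}, planes define the conformally constant structures, and smooth $j$-invariant quadrics define the conformal images of $\pm\jj$.
\end{proof}

\section{The parabola and other curves}\label{parabola}

In the Pl\"ucker coordinates of \cite{GSS}, the fibre over a point $x+yi$ of $\cc\subset\hh$ is
\begin{equation}\label{plucker}
[\,x^2+y^2,\ 0,\ -x-iy,\ x-iy,\ 0,\ 1\,].
\end{equation}
Substituting $(x,y)=(v^2,v)$ gives the twistor transform of $q^2+qi$. It is a rational real curve $C$ of degree $4$, with $\gamma_C=\gamma\cup\{\infty\}$, and it is dividing because the real axis separates $\cp^1$. The two branches of $X_C^+$ are $\jj^+,\jj^-$, and those of $X_C^-$ are their negatives.

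\begin{thm}\label{par}
Let $\Lambda\subset S^4$ be a closed set of Hausdorff dimension at most $2$ that contains $\gamma$, and let $X$ be an irreducible multivalued OCS on $S^4\setminus\Lambda$. Then either $X$ extends over all but finitely many points of $\gamma$, or $X$ is two-valued and equals $\{\jj^+,\jj^-\}$ or $\{-\jj^+,-\jj^-\}$. If $\Lambda=\gamma\cup\{\infty\}$, the first alternative implies that $X$ extends to an algebraic surface.
\end{thm}

\begin{proof}
In case 1 of Theorem~\ref{main} there is nothing to prove. In case 2, $X$ is defined by a dividing curve $C'$ with $\gamma_{C'}\subset\Lambda$. Two distinct irreducible curves in the Klein quadric have finitely many common points. So either $C'=C$ or $\gamma_{C'}\cap\gamma$ is finite. The latter is impossible when $\Lambda=\gamma\cup\{\infty\}$.
\end{proof}

The first part of Theorem~\ref{GSSthm} follows, since a structure singular along the parabola needs two values. Theorem~\ref{par} also characterizes $\pm\jj^\pm$ without prescribing limit values over $\mathfrak G$. It is enough that the structure have finitely many branches outside a closed set of dimension two, and that it be singular along an arc of $\gamma$.

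\begin{exas}
Substituting $(x,y)=(v^d,v)$ in \eqref{plucker} gives a dividing rational curve of degree $2d$, the twistor transform of $q^d+qi$. So case 2 of Theorem~\ref{main} occurs for every $d$.

By \eqref{plucker}, the cubics $y^2=x^3-x$ and $y^2=x^3+x$ define real curves of genus one and degree six. The first has two real circles, which separate the torus. Its complement therefore carries exactly two irreducible structures that do not extend to $S^4$, and they are three-valued. The second has one real circle, which does not separate. Every multivalued OCS on its complement extends to an algebraic surface. The same holds on the complement of the bounded oval of the first cubic.
\end{exas}

We have not determined the best exponent in Theorem~\ref{main}. It cannot exceed $3$, as the structure $\jj^+$ on $\hh\setminus(\gamma\cup\mathfrak G)$ shows. The margin by which our $s_d$ exceeds $2+\frac1{d+1}$ is not explicit, and we do not know whether a single exponent greater than $2$ serves for all $d$.

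\end{document}
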